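\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Sharp bounds for generic stretching factors]{Dirichlet energy and sharp bounds for generic stretching factors of free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaimanovich, Kapovich and Schupp found a gap above $1$ in the set of generic stretching factors $\lambda(\phi)$ of automorphisms of a free group of rank $k\ge2$. We show that this gap is the first case of a lower bound for $\lambda(\phi)-1$ which is linear in the length of $\phi$ and has the optimal slope for every $k$. We also determine, for every $k$, the infimum $\rho_k$ of the ratio of the generic to the extremal stretching factor, answering a question of Kapovich and Lustig. With $q=2k-1$, we obtain $\rho_2=\frac13$ and $\rho_k=\frac{2(q^3-2q^2-1)}{q^3(q-1)}$ for $k\ge3$. The infimum is never attained.
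\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generic and extremal stretching}

Let $F$ be the free group on $A=\{a_1,\dots,a_k\}$, where $k\ge2$, and put $q=2k-1$. By an \emph{$F$-tree} we mean a metric simplicial tree $X$ with a free minimal isometric action of $F$, that is, a point of unprojectivized Outer space. We write $\|g\|_X$ for the translation length of $g\in F$, and $|g|$ and $\|g\|$ for its reduced and cyclically reduced lengths over $A$.

Let $\mu_A$ be the uniform measure on the set $\partial F$ of infinite reduced words, and let $\omega_n$ be the prefix of length $n$ of a $\mu_A$-random word. For $o\in X$ the ratio $d(o,\omega_no)/n$ tends almost surely to a constant $\lambda(X)$, the \emph{generic stretching factor} of Kaimanovich, Kapovich and Schupp \cite{KKS}. We compare it with
\[
\Lambda(X)=\sup_{g\ne1}\frac{\|g\|_X}{\|g\|}
\qquad\text{and}\qquad
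D(X)=\min_{o\in X}\sum_{i=1}^k d(o,a_io).
\]
When $X$ is the Cayley tree with the action twisted by $\phi\in Aut(F)$, we write $\lambda(\phi)$, $\Lambda(\phi)$ and $D(\phi)$. Thus $D(\phi)=\min_g\sum_i|g^{-1}\phi(a_i)g|$. We have $D(\phi)\ge k$, with equality exactly when $\phi$ is \emph{simple}, meaning that it permutes $A^{\pm1}$ up to a conjugation.

The main results of \cite{KKS} on automorphisms say that $2k\lambda(\phi)$ is a computable element of $\mathbb Z[1/q]$, and that
\begin{equation}\label{gap}
\lambda(\phi)\ge1+\frac{2k-3}{k(2k-1)}\qquad\text{unless $\phi$ is simple.}
\end{equation}
Francaviglia \cite{Fr} then proved that $\lambda$ is a proper function on $Out(F)$. Kapovich and Lustig \cite{KL} strengthened this by showing that
\[
\rho_k:=\inf_{\phi\in Aut(F)}\frac{\lambda(\phi)}{\Lambda(\phi)}
\]
is positive. Their proof uses compactness and gives no numerical lower bound. They showed that $\rho_k=O(1/k)$, and asked for explicit bounds and for the value of $\rho_k$, at least for small $k$. More recently, Kapovich \cite{Ka26} used a comparison of this kind, again with an unspecified constant, to prove isomorphism rigidity for generic groups. For actions on general hyperbolic spaces, drift and joint minimal displacement are compared by Fujiwara and Tanaka \cite{FT}.

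\subsection{Main results}

Our first result extends \eqref{gap} to all scales.

\begin{theor}\label{A}
Let $k\ge2$.
\begin{enumerate}
\item Let $\phi\in Aut(F)$ and $d=D(\phi)-k$. Then
\[
\lambda(\phi)\ \ge\ 1+\frac{d\cdot\max\{2k-2-d,\ k-1\}}{k(2k-1)}.
\]
Equality occurs for each of $d=0,1,\dots,k-1$.
\item Every $F$-tree $X$ satisfies
\[
\frac12\cdot\frac{D(X)}{k}<\lambda(X)\le\frac{D(X)}{k}.
\]
No constant larger than $\frac12$ works for all $k$, even for automorphisms.
\item If all edges of $X$ have length $1$, then $k\lambda(X)\in\mathbb Z[1/q]$.
\end{enumerate}
\end{theor}

The bound in (1) increases strictly with $d$, and for $d=1$ it is \eqref{gap}. It also makes Francaviglia's theorem effective. The equality for $d=k-1$ shows that $\frac{k-1}{k(2k-1)}$ is the best constant $c$ in the inequality $\lambda(\phi)-1\ge c\,(D(\phi)-k)$.

Our second result settles the question of Kapovich and Lustig in every rank.

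\begin{theor}\label{B}
We have $\rho_2=\frac13$, and for $k\ge3$
\[
\rho_k=\frac{2(q^3-2q^2-1)}{q^3(q-1)}
=\frac1k\left(1-\frac2{q^2}-\frac3{q^3}-\frac4{q^3(q-1)}\right).
\]
Moreover, $\lambda(X)>\rho_k\Lambda(X)$ for every $F$-tree $X$.
\end{theor}

For instance, $\rho_3=\frac{37}{125}$ and $\rho_4=\frac{244}{1029}$. In every rank we get $\Lambda(\phi)<(k+1)\lambda(\phi)$. For $k\ge3$ the infimum is approached by the automorphisms $a_1\mapsto a_2a_3^na_1a_3^{-n}$ which fix the other generators.

\subsection{Cuts and harmonic functions}

Each edge of $X$ determines a finite cut in the Cayley tree, and $\lambda(X)$ is a weighted sum of Dirichlet energies of the corresponding harmonic functions (Section~\ref{s:cuts}). Theorem~\ref{A} follows from an inequality between the energy and the size of a minimal cut (Section~\ref{s:gap}). For Theorem~\ref{B} we also use that the half-trees of $X$ do not cross. This restricts the shape of a cut (Section~\ref{s:shape}) enough to bound the energy by induction from the leaves (Section~\ref{s:energy}). Rank three needs a finer induction (Section~\ref{s:three}).

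Several ingredients are known. The energy formula is a case of the Douglas--Na\"\i m formula for trees; see \cite{Wo}. Half-trees of one $F$-tree are described through finitely many edges of another in \cite{BBC}. Our base-point in Section~\ref{s:shape} is the barycenter used in \cite{Fr}, and Lemma~\ref{fold} uses Stallings folds \cite{St}.

\section{Cuts and energy}\label{s:cuts}

\begin{conv}
Let $C$ be the Cayley tree of $(F,A)$, and identify $\partial C=\partial F=\partial X$. A \emph{line} is a bi-infinite geodesic. Let $\nu$ be the measure on oriented lines in $C$ which gives mass $q^{1-i}$ to the lines through any given oriented segment of length $i\ge1$. For a clopen set $U\subset\partial F$ put $E(U)=\nu(U^c\times U)=E(U^c)$.
\end{conv}

For an oriented edge $y$ of $X$, let $\ell(y)$ be its length and $U_y$ the set of ends to which it points. The measure $\nu/k$ is the uniform current, and $\lambda(X)$ is its intersection number with $X$ \cite{Ka06} (see also \cite{KL}). Explicitly,
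\begin{equation}\label{sum}
k\lambda(X)=\sum_y\ell(y)E(U_y),
\end{equation}
where $y$ runs over representatives of the orbits of unoriented edges. We also use the formula \cite[Proposition~3.15]{FM}
\begin{equation}\label{cand}
\Lambda(X)=\max\left\{\|a_i\|_X,\ \tfrac12\|a_ia_j^{\pm1}\|_X:\ i\ne j\right\}.
\end{equation}

\begin{defn}[Cuts]
Fix a vertex $o\in X$ and an oriented edge $y$, and put $U=U_y$. The \emph{color} $\sigma(g)$ of $g\in F$ is $1$ if $y$ points towards $go$, and $0$ otherwise. Along a ray to $\xi$ the color is eventually $1_U(\xi)$, which we call the color of $\xi$. An edge of $C$ is \emph{cut} if its endpoints have different colors. Let $m=m(y)$ be the number of cut edges.
\end{defn}

The edge $[g,ga_i]$ is cut exactly when $g^{-1}y\subset[o,a_io]$. Hence $1\le m<\infty$ and
\begin{equation}\label{msum}
\sum_y\ell(y)m(y)=\sum_id(o,a_io).
\end{equation}

Orient the cut edges $e_1,\dots,e_m$ from color $0$ to color $1$. Let $d_{ij}$ be the distance between the midpoints of $e_i$ and $e_j$. Put $\epsilon_{ij}=1$ if these edges point the same way along a line containing both, and $\epsilon_{ij}=-1$ otherwise. Let $h(g)=\mu_A(g^{-1}U)$ be the harmonic extension of $1_U$ to $C$, and let $dh(e)$ be its increment along an edge $e$.

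\begin{prop}\label{formula}
We have
\[
E(U)=\sum_{i,j=1}^m\epsilon_{ij}q^{-d_{ij}}=\frac{q+1}{q-1}\sum_e dh(e)^2,
\]
where the last sum is over unoriented edges. In particular,
\begin{equation}\label{small}
m(2k-m)/q\le E(U)\le m.
\end{equation}
\end{prop}

\begin{proof}
Let $\chi_i(\xi,\xi')\in\{0,\pm1\}$ record how the line from $\xi$ to $\xi'$ crosses $e_i$. Then $1_U(\xi')-1_U(\xi)=\sum_i\chi_i$. Squaring and integrating gives the first formula.

Now multiply the same identity by its left side and integrate. This gives $E(U)=\sum_i(p^+(e_i)-p^-(e_i))$, where $p^+(e)$ and $p^-(e)$ are the uniform densities of $U$ among the ends in front of $e$ and behind $e$. Since $dh=\frac{q-1}{q+1}(p^+-p^-)$, we get $E(U)=\frac{q+1}{q-1}\langle d\sigma,dh\rangle$. The function $h-\sigma$ is $O(q^{-|g|})$, hence square summable. As $h$ is harmonic, $\langle d\sigma,dh\rangle=\langle dh,dh\rangle$.

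The first formula gives $E(U)\ge m-m(m-1)/q=m(2k-m)/q$. Every line from $U^c$ to $U$ crosses some $e_i$ positively, so $E(U)\le m$.
\end{proof}

\begin{exmp}[Whitehead automorphisms]\label{ex1}
For $0\le d\le k-1$ let $\tau_d$ send $a_i$ to $a_ia_k$ for $i\le d$ and fix the other generators. Then $D(\tau_d)=k+d$. Take $o=1$ and $y=[a_k^{-1},1]$. There are $d+1$ cut edges, all pointing to the vertex $1$. The other orbits of edges have $m=1$. Thus
\[
k\lambda(\tau_d)=k+d(2k-2-d)/q.
\]
For $\tau_{k-1}^n$ the cut edges are $[a_k^{-1},1]$ and $[a_k^ja_i^{-1},a_k^j]$, where $i<k$ and $0\le j<n$. Hence $D(\tau_{k-1}^n)=k+n(k-1)$ and
\[
k\lambda(\tau_{k-1}^n)=n(k-1)\Big(1-\frac{k-2}q-\frac{2(k-1)}{q(q-1)}\Big)+O(1)=n(k-1)\frac kq+O(1).
\]
\end{exmp}

\begin{exmp}[Combs]\label{ex2}
Let $a,b,c$ be distinct generators. Let $\phi_n$ send $a$ to $bc^nac^{-n}$ and fix the other generators, so that $\Lambda(\phi_n)\ge2n+2$. For $o=1$ and $y=[1,c]$ the cut edges are $[1,c]$ together with
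\[
[c^{-i},c^{-i}a^{-1}]\quad\text{and}\quad[c^{-i}b^{-1},c^{-i}b^{-1}a],\qquad0\le i<n.
\]
These $2n$ edges point away from the comb with vertices $c^{-i}$ and $c^{-i}b^{-1}$. In a bi-infinite comb, the average number of vertices at distance $j$ from a vertex is $2$ for $j=1$, $3$ for $j=2$, and $4$ for $j\ge3$. The other orbits of edges contribute $O(1)$. Therefore $k\lambda(\phi_n)=2n\alpha+O(1)$, where
\begin{equation}\label{alpha}
\alpha:=1-\frac2{q^2}-\frac3{q^3}-\frac4{q^3(q-1)}=\frac{q+1}q\Big(1-\frac{q^2+1}{q^2(q-1)}\Big).
\end{equation}
\end{exmp}

\section{Minimal cuts and the gap theorem}\label{s:gap}

\begin{conv}\label{root}
Root $C$ at an end outside $U$ which is not fixed by any nontrivial element of $F$. Every vertex $v$ then has one parent above it and $q$ children below it. Let $p_v$ be the density of $U$ among the ends below $v$. It is the mean of $p_j$ over the children $j$ of $v$.
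\end{conv}

Put $\pi(p)=p(1-p)$ and $\kappa=q-1/q$. Sorting lines by their top vertex, we obtain
\begin{equation}\label{top}
E(U)=\frac1q\sum_v\ \sum_{\substack{j\ne j'\\ \text{children of }v}}p_j(1-p_{j'})
=\frac1q\sum_v\Big(q^2\pi(p_v)-\sum_j\pi(p_j)\Big)=\kappa\sum_v\pi(p_v).
\end{equation}
These series converge: apart from finitely many terms they are supported on a ray to the root, where $p_v$ decays geometrically.

The function $o\mapsto\sum_id(o,a_io)$ is affine on each edge of $X$, so $D(X)$ is attained at a vertex.

\begin{prop}\label{half}
If the vertex $o$ realizes $D(X)$, then $E(U)\ge\frac12(m+\frac kq)$.
\end{prop}

\begin{proof}
No direction at $o$ contains more than $k$ of the points $so$, $s\in A^{\pm1}$, since moving $o$ in such a direction would lower the sum. List the $2k$ letters direction by direction, and pair the $i$-th with the $(i+k)$-th. Paired letters then give different directions. Use this pairing at every vertex of $C$ to partition the edges of $C$ into lines. The orbit map takes each of these lines to a geodesic of $X$, so each contains at most one cut edge. We obtain $m$ edge-disjoint lines from $U^c$ to $U$.

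Since $U$ is clopen, some vertex $r$ has $0<p_r<1$ while all its children have density $0$ or $1$. At least $k$ of the children have the same density. Exchanging $U$ and $U^c$ if necessary, we take this density to be $1$. Move the root into the branch of a child of density $0$. Now all of $U$ lies below $r$, and $p_r\ge k/q$.

Consider the function equal to $p_v$ at and below $r$, and to $0$ elsewhere. It varies by at least $1$ along each of our $m$ lines. Hence
\[
m\le p_r+\sum_{v\le r}\ \sum_{j\text{ child of }v}|p_j-p_v|.
\]
Since $p_v\ge p_j/q$ and $1-p_v\ge(1-p_j)/q$, we have
\begin{align*}
|p_j-p_v|&=p_j(1-p_v)+p_v(1-p_j)-2\min(p_j,p_v)\big(1-\max(p_j,p_v)\big)\\
&\le p_j(1-p_v)+p_v(1-p_j)-\tfrac2q\pi(p_j).
\end{align*}
With $\Pi=\sum_{v\le r}\pi(p_v)$ this gives
\[
m\le p_r+2q\Pi-\tfrac2q(\Pi-\pi(p_r))=2\kappa\Pi+p_r+\tfrac2q\pi(p_r).
\]
The ancestors of $r$ have densities $p_rq^{-i}$, so \eqref{top} reads $E(U)=\kappa\Pi+p_r+\frac1q\pi(p_r)$. Thus $2E(U)-m\ge p_r\ge k/q$.
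\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let the vertex $o$ realize $D(X)$. Part (3) follows from \eqref{sum} and Proposition~\ref{formula}. The inequalities in (2) follow from \eqref{sum}, \eqref{msum}, \eqref{small} and Proposition~\ref{half}. For the powers in Example~\ref{ex1}, the ratio $k\lambda/D$ tends to $k/(2k-1)$. Hence $\frac12$ is optimal.

In (1) there are $k$ orbits of edges. Their cuts have sizes $1+d_i$, where $d_i\ge0$ and $\sum d_i=d$. Let $E_i$ be the corresponding values of $E$. If $d_i\le k-1$, then \eqref{small} gives $E_i-1\ge d_i(2k-2-d_i)/q$. If $d_i\ge k-1$, then Proposition~\ref{half} gives $E_i-1\ge\frac{d_i}2-\frac{k-1}{2q}\ge d_i(k-1)/q$. In both cases
\[
E_i-1\ge d_i\max\{2k-2-d,k-1\}/q.
\]
Now sum over $i$. The automorphisms $\tau_d$ give equality.
\end{proof}

\section{Translation lengths and the shape of a cut}\label{s:shape}

For $s\in A$, an \emph{$s$-line} is a line of $C$ with vertex set $g\langle s\rangle$. A line is \emph{separated} if its ends have different colors. Fix $a\in A$, and let $n=n(y)$ be the number of separated $a$-lines. The line $g\langle a\rangle$ is separated exactly when $g^{-1}y$ lies on the axis of $a$ in $X$. Hence
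\begin{equation}\label{nsum}
\sum_y\ell(y)n(y)=\|a\|_X.
\end{equation}

\begin{thm}\label{key}
We have $E(U)>\frac23n$ if $k=2$, and $E(U)>\alpha n$ if $k\ge3$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{B}, assuming Theorem~\ref{key}]
Let $\rho<1/k$ be the asserted value of $\rho_k$. By \eqref{sum} and \eqref{nsum}, $\lambda(X)>\rho\|a\|_X$ for all $a\in A$. For $i\ne j$, Theorem~\ref{A} gives $\frac12\|a_ia_j^{\pm1}\|_X\le\frac12D(X)<k\lambda(X)$. So $\lambda(X)>\rho\Lambda(X)$ by \eqref{cand}. The inequality $\rho_k\le\rho$ follows from the powers in Example~\ref{ex1} when $k=2$, and from Example~\ref{ex2} when $k\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key} for $k=2$]
For a vertex $v$, take three independent $\{0,1\}$-valued variables whose means are the densities of its children. Let $\beta_v$ be the probability that they are not all equal. By \eqref{top}, $E(U)=\frac23\sum_v\beta_v$. For children $j,j'$ of $v$ we have $\beta_v\ge|p_j-p_{j'}|$, and hence $\beta_v\ge|p_j-p_v|$. Apply the first bound at the top vertex of a separated $a$-line, and the second at its other vertices. This shows that the sum of $\beta_v$ over the line is at least $1$. The $n$ lines are disjoint, and they miss some vertices towards the root with $\beta_v>0$.
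\end{proof}

\begin{conv}
From now on $k\ge3$. Choose the vertex $o$ so that the ends of each half-tree of $X$ not containing $o$ have $\mu_A$-measure at most $\frac12$. To find it, keep stepping into a half-tree of larger measure; this stops because $\mu_A$ has no atoms. With this choice
\[
|h(g)-\sigma(g)|\le\tfrac12\qquad\text{for all }g\in F.
\]
Let $B=\langle A\setminus\{a\}\rangle$. Edges of $C$ not labelled by $a^{\pm1}$ are \emph{$B$-edges}.
\end{conv}

If $m\le2$, then Theorem~\ref{key} follows from Proposition~\ref{formula}. Indeed $E(U)\ge1>\alpha$, and if $n=2$ the two cut edges are disjoint, so $E(U)\ge2-2q^{-2}>2\alpha$. \emph{We therefore assume $m\ge3$.}

\begin{lem}\label{fold}
If $[g,ga]$ is cut, then one of the cosets $gB$, $gaB$ contains both colors.
\end{lem}

\begin{proof}
Suppose not. After translating $y$ we may take $g=1$. Let $H$ be the convex hull of $Bo$ in $X$. Then $y$ separates $H$ from $aH$, so it lies on the bridge $J$ between them. Attach $J$ to $H/B$ at its two ends, translating the second by $a^{-1}$. The resulting finite graph maps to $X/F$ by an isomorphism on fundamental groups. This map is locally injective, except that the two ends of $J$ may fold together. Fold them as far as possible. Since $J$ maps to a reduced path, a loop remains, and we obtain an immersion. An immersion which is onto on fundamental groups is an embedding.

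Consequently the image of $y$ in $X/F$ is crossed at most twice by $J$, and not at all by $H$. The segment $[o,ao]$ lies in $H\cup J\cup aH$, and the other segments $[o,a_io]$ lie in $H$. So $m\le2$, a contradiction.
\end{proof}

\begin{defn}[Types of edges and vertices]
On each separated $a$-line choose one cut edge $[g,ga]$ such that $\sigma(ga)$ is the color of the end $ga^{+\infty}$. Call these $n$ edges \emph{marked}, and the other cut edges \emph{stray}.

Root $C$ as in Convention~\ref{root}. The upper endpoint of a marked edge is a \emph{$P$-vertex} and its lower endpoint is an \emph{$R$-vertex}. All other vertices are \emph{$N$-vertices}. The \emph{direction} of a $P$- or $R$-vertex $v$ is the letter $s=a^{\pm1}$ for which $[v,vs]$ is marked.

A vertex is \emph{heavy} if there is a stray edge below it, and \emph{light} otherwise. A child is \emph{passive} if it is light and the edge to its parent is not cut. A child which is neither passive nor an $R$-vertex is \emph{active}. A child joined to its parent by a stray edge is called \emph{stray}; it is active.
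\end{defn}

\begin{lem}\label{nest}
Let $v\ne v'$ be $P$- or $R$-vertices with the same direction.
\begin{enumerate}
\item One of the sets $O_v=\{g:\sigma(vg)\ne\sigma(v)\}$ and $O_{v'}$ contains the other.
\item If $\sigma(v)=\sigma(v')$, then the axis of $v'v^{-1}$ in $C$ is separated.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be the direction. The edges $v^{-1}y$ and $v'^{-1}y$ are distinct, and both lie on $[o,so]$. The set $O_v$ consists of those $g$ for which $v^{-1}y$ separates $go$ from $o$. This gives (1). In (2) the two edges point the same way along $[o,so]$. So $y$ and $vv'^{-1}y$ are coherently oriented, which means that $y$ lies on the axis of $v'v^{-1}$ in $X$.
\end{proof}

Call an edge $[v,j]$ \emph{special} if $v$ is heavy, $j$ is a passive $P$-child of $v$, and the $s$-line containing $[v,j]$ contains a cut edge.

\begin{lem}\label{shape}
Let $v$ be a vertex.
\begin{enumerate}
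\item A $P$-vertex at or below a light child $j$ of $v$ lies in $vB$ and has the color of $j$.
\item Fix a color and $i\ge1$. At most two $P$-vertices at distance $i$ from $v$ lie at or below light children of $v$ of that color. If there are two, their directions differ.
\item Any two light $P$-children of $v$ have different directions. In particular, there are at most two.
\item Let $v$ be heavy. If a passive $P$-child $j$ of $v$ has two $P$-children, then $[v,j]$ is special. If $v$ is a $P$- or $R$-vertex with two passive $P$-children, then the edge to one of them is special.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the $P$-vertex is not in $vB$, then both cosets adjacent to its marked edge lie at or below $j$. No $B$-edge below $j$ is cut, so this contradicts Lemma~\ref{fold}. The assertion about colors follows.

(2) Suppose two such vertices $v_1,v_2$ have the same direction. The element $v_2v_1^{-1}$ preserves $vB$, so its axis consists of $B$-edges. This axis meets $[v_1,v_2]$ in a nondegenerate segment centered at the midpoint, which is the top vertex of $[v_1,v_2]$. Both halves of the axis therefore descend, inside the branches of the given light children. Its ends have the same color, contrary to Lemma~\ref{nest}(2).

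(3) Suppose light $P$-children $j=vs$ and $j'=vs'$ have the same direction. By (2) we may assume $\sigma(j)=\sigma(v)\ne\sigma(j')$. Then $s^{-1}s'\in O_j$ and $s'^{-1}\in O_{j'}$. By Lemma~\ref{nest}(1), either $vs's^{-1}s'$ differs in color from $j'$, or $vss'^{-1}$ differs in color from $j$. These vertices are reached from $j'$ and $j$ by descending along $B$-edges. This contradicts lightness.

(4) In the first case, by (3), some $P$-child $j'$ of $j$ has the direction and color of $j$. By Lemma~\ref{nest}(2) the $s$-line through $[j,j']$ contains a cut edge. As $j$ is light, this line must pass through $v$. In the second case one of the two children has the direction and color of $v$, and Lemma~\ref{nest}(2) applies directly.
\end{proof}

\section{Energy estimates}\label{s:energy}

Put
\[
\theta=\frac2{q-1},\qquad t=\frac{1+\theta}q=\theta-\frac1q,\qquad w_0=\frac tq,\qquad\eta=w_0+\frac1q=\frac{q^2+1}{q^2(q-1)}.
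\]
We write $x_+=\max(x,0)$, and call $\frac q{q-1}dh(e)^2$ the \emph{energy} of an edge $e$. By Proposition~\ref{formula} and \eqref{alpha}, we must show that the total energy exceeds $(1-\eta)n$.

\begin{conv}[Transfers]
We shall select some special edges and a number $\delta>0$. Each selected edge receives a \emph{bonus} $\delta$, paid by a cut edge on its $s$-line. The paying edge is a $B$-edge, so it is stray. Heavy vertices span a subtree, so a line has at most two edges joining a heavy vertex to a light one. Hence the edges of one $s$-line pay at most $2\delta$ in total, and an edge with a light lower endpoint pays at most $\delta$.
\end{conv}

For a vertex $v$ with parent $v'$ put
\[
u=u_v=|h(v)-\sigma(v)|\le\tfrac12,\qquad z=z_v=|h(v')-\sigma(v)|\le1.
\]
A child $j$ of $v$ has $z_j=1-u$ if $[v,j]$ is cut, and $z_j=u$ otherwise. Define $\Phi_v$ as follows: add the energies of $[v,v']$ and of all edges below $v$, subtract $1-\eta$ for each marked edge below $v$, and add the net transfers to the edges below $v$. Let $\varphi_j$ be $\Phi_j$ plus the net transfer to $[v,j]$. Then
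\begin{equation}\label{rec}
\Phi_v=\Psi_v+\frac q{q-1}(z-u)^2,\qquad\text{where }\ \Psi_v=\sum_j\varphi_j-(1-\eta)1_P(v).
\end{equation}
If no edge below $v$ is cut, then $|h-\sigma(v)|$ is divided by $q$ at each step down from $v'$, and summing gives $\Phi_v=z^2$. Our inductions start from these vertices and move upwards.

\emph{To prove Theorem~\ref{key} it suffices to show that $\Phi_v\ge0$ for all $v$.} Indeed, take $v$ above all cut edges and special edges. The transfers cancel, and the edges not counted in $\Phi_v$ have positive total energy.

\subsection{Light vertices}

For light $v$ define, with sums over the children,
\[
s_v=\sum_jx_j,\qquad x_v=\frac{1_P(v)+s_v}q,\qquad
S_v=\sum_jS_j+\frac{q-1}{q^2}\,s_v\big(\theta-s_v+2-2\cdot1_P(v)\big).
\]
All three are zero if no edge below $v$ is cut. Thus $s_v$ is the sum of $q^{-d(v,v_1)}$ over the $P$-vertices $v_1$ strictly below $v$. By Lemma~\ref{shape}(2), for any vertex the sum of $x_j$ over its light children of one color is at most $2\sum_{i\ge1}q^{-i}=\theta$. Using also Lemma~\ref{shape}(1), we get $s_v\le\theta$ and $S_v\ge0$. In the same way $s_v\le t$ if $v$ has at most one $P$-child.

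\begin{lem}\label{light}
For light $v$ we have $\Phi_v\ge z^2+x_v(\theta-2z)+S_v$. Consequently:
\begin{enumerate}
\item if $v$ is not a $P$-vertex, then $\Phi_v\ge z^2$;
\item if $v$ is a $P$-vertex, then $1/q\le x_v\le t$ and $\Phi_v\ge(z-x_v)^2+w_0+S_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=x_v$. By Lemma~\ref{shape}(1) an $R$-child has no cut edges below it, so it contributes $(1-u)^2-(1-\eta)=u^2-2u+\eta$ to $\Psi_v$. By induction,
\[
\Psi_v\ge qu^2-2qxu+\theta s_v+\eta1_P(v)+\sum_jS_j.
\]
The minimum over $u$ of $qu^2-2qxu+\frac q{q-1}(z-u)^2$ is $z^2-2xz-(q-1)x^2$. The identities $q\theta=2+\theta$ and $\eta=\theta/q+(q-1)/q^2$ give
\[
\theta s_v+\eta1_P(v)-(q-1)x^2+\sum_jS_j=\theta x+S_v.
\]
This proves the first assertion. In (1) we have $S_v\ge2x(q-1)/q$, so $\theta x+S_v\ge2x$. In (2) we have $x(\theta-x)\ge w_0$ on $[1/q,t]$.
\end{proof}

\subsection{Heavy vertices}

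Let $v$ be heavy. With sums over its passive $P$-children, put
\[
s=\sum x_j\le\theta,\qquad\Gamma=\sum(\varphi_j-u^2)\ge s(\theta-2u),\qquad
\Delta=\frac{q^{-2}-s^2}{q-1}+\sum\big(S_j+\text{bonus of }[v,j]\big).
\]
If $v$ is a $P$- or $R$-vertex, put
\begin{gather}
f=w_0-u^2+q(u-1/q)_+^2+\Gamma,\notag\\
Y=f+u^2+\sum_{j\text{ active}}(\varphi_j-u^2)+\sum_{j\text{ an $R$-child}}(\Phi_j-z_j^2).\label{Y}
\end{gather}
Now use \eqref{rec}, Lemma~\ref{light}(1) and the identity
\begin{equation}\label{id}
qu^2+\frac q{q-1}(z-u)^2-z^2=\frac{(z-qu)^2}{q-1}.
\end{equation}
They give
\begin{align}
\Psi_v&\ge Y&&\text{for a $P$-vertex},\label{YP}\\
\Phi_v-z^2+w_0&\ge Y+\frac{(z-qu)^2}{q-1}-q(u-1/q)_+^2\ge Y&&\text{for an $R$-vertex}.\label{YR}
\end{align}

\begin{lem}\label{f}
Let $v$ be a heavy $P$- or $R$-vertex.
\begin{enumerate}
\item We have $f+u^2\ge w_0$. If $u\le\theta/2$, then $f\ge0$.
\item If $u\ge1/q$, then $f\ge(q-1)\big(u-\frac{1+s}{q-1}\big)^2+\Delta$.
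\item We have $\Delta\ge0$ if $v$ has no passive $P$-child, or if it has exactly one and that child has at most one $P$-child.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\le1/q$, part (1) holds because $\Gamma\ge0$ and $w_0>q^{-2}$. For $u\ge1/q$ we have $f=\eta-2u+(q-1)u^2+\Gamma$. Completing squares gives $f\ge\Gamma$ and $f+u^2\ge w_0+s(\theta-s)/q$, which finishes (1). Together with Lemma~\ref{light} it also gives (2).

Part (3) is clear if $s=0$. Otherwise let $j$ be the child, so that $s=(1+s_j)/q$ and $s_j\le t=\theta-1/q$. Then
\[
q^2\Delta\ge s_j\Big(\frac{q-1}q-\frac{2+s_j}{q-1}\Big)\ge0,
\]
because $q\ge5$ and $s_j\le0.3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key} for $k\ge4$]
Here $q\ge7$, so $\theta\le\frac13$ and $t\le\frac4{21}$. Select all special edges and put
\[
\delta=\frac{\theta^2-q^{-2}}{q-1},\qquad w=\frac14+2\delta.
\]
Then $\delta\le\frac{20}{1323}$, $q\delta<0.11$ and $w_0<w<0.29$. By Lemmas~\ref{shape}(4) and~\ref{f}(3), every heavy $P$- or $R$-vertex has $\Delta\ge0$. Hence Lemma~\ref{f} gives
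\begin{equation}\label{f7}
f\ge6(u-\tfrac29)_+^2.
\end{equation}
For a heavy $N$-vertex put $f=(q-1)u^2+\Gamma\ge(q-1)(u-\frac s{q-1})^2$, and define $Y$ by \eqref{Y}. Then \eqref{f7} and $\Psi_v\ge Y$ hold for it too.

We prove by induction that $Y\ge w$ at every heavy vertex, which implies $\Phi_v\ge0$. The term of an $R$-child in \eqref{Y} is nonnegative, and by \eqref{YR} it is at least $w-w_0$ if that child is heavy. A heavy active child $j$ has $\varphi_j\ge w$ if it is not stray. If it is stray, then $z_j-u_j\ge\frac12-u$, so $\varphi_j\ge w-2\delta+(\frac12-u)^2$. In both cases $\varphi_j\ge u^2$. Let $r$ be the number of light stray children.

\emph{Suppose $r=0$.} If there is no active child, then $v$ has a heavy $R$-child, and $Y\ge w$ by Lemma~\ref{f}(1). Otherwise $Y\ge f+\varphi_j$ for a heavy active child $j$. This is at least $w$, because $f\ge0$ and $f+(\frac12-u)^2\ge\frac67(\frac5{18})^2>2\delta$.

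\emph{Suppose $r=1$.} By Lemma~\ref{light},
\[
Y\ge6(u-\tfrac29)_+^2+(\tfrac{17}{21}-u)^2-\delta\ge\tfrac67(\tfrac{37}{63})^2-\delta.
\]
This exceeds $w$, since $\frac67(\frac{37}{63})^2>0.2956$ and $\frac14+3\delta<0.2954$.

\emph{Suppose $r\ge2$.} These children have one color, so their numbers $x_j$ add up to at most $\theta$. Each has $\varphi_j-u^2\ge1-2u-\delta+x_j(\theta-2+2u)$. Also $\theta(\theta-2+2u)\ge\frac13(2u-\frac53)$. Hence
\[
Y\ge6(u-\tfrac29)_+^2+u^2+2(1-2u)+\tfrac13(2u-\tfrac53)-q\delta.
\]
The right side is least at $u=\frac37$, where it exceeds $0.34$.
\end{proof}

\section{Rank three}\label{s:three}

Now $q=5$, $\theta=0.5$, $t=0.3$, $w_0=0.06$ and $\eta=0.26$. The preceding estimates no longer suffice, and we use that $B$ has only two generators.

Give the endpoints of a marked edge $[g,ga]$ the \emph{sign} $\sigma(ga)-\sigma(g)$. Any two of sign, color and direction determine the third. Let $L$ be the oriented axis of $a$ in $X$. The sign records whether $y$ agrees with the orientation of $gL$. Call a generator $b$ of $B$ \emph{even} if $L$ and $bL$ share an edge and orient it alike, and \emph{odd} otherwise. Since $L\cap bL$ is connected, two $P$- or $R$-vertices joined by a $b$-edge have equal signs if $b$ is even, and opposite signs if $b$ is odd. Note that the $P$-children of a $P$- or $R$-vertex are joined to it by $B$-edges.

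\medskip
\noindent\emph{Case I: the two generators have the same parity.} All $P$-children of a $P$- or $R$-vertex have the same sign. By Lemma~\ref{shape}(3), two light ones have different colors. In particular, a light $P$-vertex has at most one $P$-child.

\medskip
\noindent\emph{Case II: $b$ is odd and $c$ is even.} The vertices $v,vb,vb^{-1}$ cannot all lie on separated $a$-lines. Otherwise $y'=v^{-1}y$ and $b^{-1}y'$ would lie in $L\cap b^{-1}L$, where $b$ acts as the restriction of a reflection of $L$. This would give $by'=b^{-1}y'$, contrary to freeness. So a $P$- or $R$-vertex has at most three $P$-children, and a $P$-vertex whose parent is not an $N$-vertex has at most two.

\medskip
Select the special edges $[v,j]$ for which $j$ has two $P$-children, and put $\delta=0.0061$ and $\tau=2\delta$. In Case~I nothing is selected. In Case~II the selected edges lie on $c$-lines, by the proof of Lemma~\ref{shape}(4). Thus the edges from any vertex to its children pay at most $\tau$ in total.

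\begin{lem}\label{l3}
\begin{enumerate}
\item A light $P$-vertex with $z\ge0.3$ has $\Phi\ge l(z):=(z-0.3)^2+0.0664$.
\item In Case~I, a light $P$-vertex with $0.3\le z\le0.7$ has $\Phi\ge l_1(z):=z^2-z/2+1/8$.
\item A heavy $P$- or $R$-vertex with at most one passive $P$-child has $f\ge4(u-0.325)_+^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If there is no $P$-vertex strictly below $v$, then $x_v=0.2$, and Lemma~\ref{light}(2) suffices. Otherwise the parent $v_1$ of a deepest one has $s_{v_1}\in\{0.2,0.4\}$. So $S_v\ge S_{v_1}\ge0.0064$, and Lemma~\ref{light}(2) again suffices.

(2) By Lemma~\ref{light}, $\Phi_v-l_1(z)\ge S_v-(x_v-\frac14)(2z-\frac12)$. This is nonnegative if $x_v\le\frac14$. Otherwise $0.25<s_v\le0.3$, so $x_v\le0.26$ and $S_v\ge0.0096$, and it is again nonnegative.

(3) Here $s\le0.3$, so by Lemma~\ref{f} we need only $\Delta\ge0$. In the one case not covered by Lemma~\ref{f}(3) there is a bonus, and $\Delta\ge-0.0125+0.0064+\delta=0$.
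\end{proof}

The next proposition gives $\Phi_v\ge0$, and so completes the proofs of Theorems~\ref{key} and~\ref{B}.

\begin{prop}
Let $v$ be heavy.
\begin{itemize}
\item[(P)] If $v$ is a $P$-vertex, then $\Psi_v\ge0.13$ when $u\le0.3$, and $\Psi_v\ge0.08+4(0.4-u)_+^2$ when $u\ge0.3$. If its parent is not an $N$-vertex, then $\Psi_v\ge0.16$.
\item[(R)] If $v$ is an $R$-vertex, then $\Phi_v\ge0.1+z^2$.
\item[(N)] If $v$ is an $N$-vertex, then $\Phi_v\ge0.1+\min(z,\frac12)^2$.
\end{itemize}
\end{prop}

\begin{proof}
We argue by induction. In Steps 1 and 2, $v$ is a $P$- or $R$-vertex. Its children then satisfy the following lower bounds for $\Phi_j$.
\begin{center}
\begin{tabular}{l|c|c}
child&edge not cut&stray edge\\\hline
light $N$&$u^2$&$0.25$\\
heavy $N$&$u^2+0.1$&$0.25$\\
light $P$&$l(u)$, if $u\ge0.3$&$l(1-u)$\\
heavy $P$&$0.16$&$0.16+1.25(0.5-u)^2$
\end{tabular}
\end{center}
An $R$-child has $\Phi_j-z_j^2\ge0$, and $\Phi_j-z_j^2\ge0.1$ if it is heavy.

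\smallskip
\emph{Step 1: $u\le0.3$.} After payments, an active $N$-child has $\varphi_j\ge u^2+0.1$, and an active $P$-child has $\varphi_j\ge0.16>u^2$. If there is an active $N$-child or a heavy $R$-child, then $Y\ge0.16$ by Lemma~\ref{f}(1). Otherwise there is an active $P$-child, and $Y\ge0.16+f$. Now $f\ge0$ if $u\le0.25$, or if there is at most one passive $P$-child. In general
\begin{equation}\label{f3}
f\ge4u^2-3u+0.51\ge-0.03\qquad\text{for }0.25\le u\le0.3.
\end{equation}
If a $P$-vertex has an active $P$-child and its parent is not an $N$-vertex, then it has at most one passive $P$-child, in both Cases I and~II. By \eqref{YP}, this proves (P) for $u\le0.3$.

\smallskip
\emph{Step 2: $u\ge0.3$.} By \eqref{Y}, $Y$ is at least $0.26-2u$, plus the five entries of the table for the children, minus the payments. Here an $R$-child counts as an $N$-child with an uncut edge. Note that $l(u)\le\min\{u^2,0.16,l(1-u)\}$.

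Suppose there are at most two $P$-children. We claim that $Y\ge0.16$.
\begin{itemize}
\item With a light stray $P$-child,
\[
Y\ge0.26-2u+3u^2+l(u)+l(1-u)-\tau=5(u-0.4)^2+0.1606.
\]
\item With two heavy $P$-children, $Y\ge0.26-2u+3u^2+0.32-\tau>0.23$.
\item With a stray $N$-child,
\[
Y\ge0.26-2u+2u^2+0.25+2l(u)-\tau=4(u-0.4)^2+0.1706.
\]
\item Suppose none of these holds and there is a heavy $P$-child. Then Lemma~\ref{l3}(3) applies. If the child is not stray, $Y\ge0.16+f\ge0.16$. If it is stray, we use $f+1.25(0.5-u)^2>0.029>\tau$.
\item In the remaining case no child is stray, and some $N$- or $R$-child is heavy. Then $Y\ge f+u^2+0.1\ge0.16$.
\end{itemize}

Suppose there are three $P$-children. One is heavy by Lemma~\ref{shape}(3), so
\[
Y\ge0.26-2u+2u^2+0.16+2l(u)-\tau=4(u-0.4)^2+0.0806.
\]
In Case~I there are no payments, and two light $P$-children have different colors. This gives the better bound
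\begin{align*}
Y&\ge0.26-2u+2u^2+0.16+l_1(u)+\min\{0.16,l_1(1-u)\}\\
&=\min\{3u^2-2.5u+0.705,\ 4u^2-4u+1.17\}\ge0.17.
\end{align*}
Four $P$-children occur only in Case~I. Two of them are heavy, so one term $u^2$ in the last bound is replaced by $0.16$. Then $Y\ge0.33-u^2$.

In all cases $Y\ge0.08+4(0.4-u)_+^2$. A $P$-vertex whose parent is not an $N$-vertex has at most three $P$-children in Case~I, and at most two in Case~II. So it has $Y\ge0.16$. This proves (P).

\smallskip
\emph{Step 3: proof of} (R). By \eqref{YR} and Step~1 we may assume $u\ge0.25$. The uniform measures on $\partial F$ seen from adjacent vertices differ by a factor of at most $5$. Hence $1-z\ge(1-u)/5$, that is, $5u-z\ge(24u-4)/5$. So \eqref{YR} gives
\[
\Phi_v-z^2+0.06\ge Y+0.76u^2+0.08u-0.04.
\]
We need the right side to be at least $0.16$. For $u\le0.3$ this follows from Step~1 and \eqref{f3}, since $4.76u^2-2.92u+0.47>0$. For $0.3\le u\le0.4$, Step~2 gives at least $4.76u^2-3.12u+0.68>0.168$. For $u\ge0.4$ it gives at least $0.19$.

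\smallskip
\emph{Step 4: proof of} (N). The table remains valid, with $0.08$ in place of $0.16$ in its last row. For $z\le\frac12$ use \eqref{id}, and for $z\ge\frac12$ compare with $z=\frac12$. We obtain
\[
\Phi_v-\min(z,\tfrac12)^2+0.06\ \ge\ Z:=0.06-5u^2+\tfrac14(5u-0.5)_+^2+\sum_j\varphi_j.
\]
We must show that $Z\ge0.16$.

Let $u\le0.2$. Passive children have $\varphi_j\ge u^2$ by Lemma~\ref{light}, and active $N$-children have $\varphi_j\ge u^2+0.1$. Active $P$-children have $\varphi_j\ge0.112$. For stray ones this follows from the table. For the others it follows from (P), because
\[
0.08+4(0.4-u_j)_+^2+1.25(u_j-0.2)^2>0.118\qquad\text{for }u_j\ge0.3.
\]
Thus an active $N$-child gives $Z\ge0.16$ at once. An active $P$-child gives $Z\ge0.112+0.06-u^2+\frac14(5u-0.5)_+^2>0.16$.

For $u\ge0.2$ we have $Z=1.25(0.5-u)^2-0.19+\sum_j\varphi_j$. If $u\le0.3$, every child has $\varphi_j\ge\min(u^2,0.06)$, and an active one has $\varphi_j\ge0.08$. The resulting bound is least at $u=0.2$, where it equals $0.1625$. If $u\ge0.3$, there are at most two light $P$-children, each with $\Phi_j\ge0.0664$, and all other children have $\Phi_j\ge0.08$. So $Z\ge-0.19+0.1328+0.24-\tau>0.17$.
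\end{proof}

\section{Open Problems}

\begin{prob}
Find the infimum of $k\lambda(\phi)/D(\phi)$ for fixed $k$. By Theorem~\ref{A} and Example~\ref{ex1}, it lies between $\frac12$ and $\frac k{2k-1}$.
\end{prob}

\begin{prob}
Kapovich and Lustig \cite{KL} also compare generic and extremal stretching when the Cayley tree is replaced by an arbitrary $F$-tree with its Patterson--Sullivan current. What is the optimal constant as a function of that tree?
\end{prob}

\end{document}
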